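\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,latexsym}
\usepackage[matrix,arrow]{xy}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cU{{\mathcal U}}
\def\cL{{\mathcal L}}
\def\git{/\!\!/}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Affine $SL(2)$-varieties and hypersurfaces]
{On the hypersurface description of affine $SL(2)$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batyrev and Haddad proved that a normal affine threefold on which
$SL(2)$ acts with a proper dense orbit is a quotient of a hypersurface
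in $\C^5$, and that the coordinate ring of this hypersurface is its Cox
ring. We give a short proof of their theorem which rests on factoring
binary forms into linear factors. It assumes neither Popov's
classification nor any criterion for recognizing Cox rings. We also
correct the finite part of the acting group in one version of the
theorem, and we deduce the construction of $SL(2)$-equivariant flips.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be a normal affine threefold over $\C$ on which $SL(2)$ acts
with a dense orbit $\cU \neq E$. Popov \cite{P73} showed that $E$ is
determined by a rational number $h \in (0,1]$, its height, and a
positive integer $m$, its degree. One writes $E = E_{h,m}$. Let
$h = p/q$ in lowest terms, and put
\[ k := \gcd(q-p,m), \qquad a := \frac{m}{k}, \qquad
   b := \frac{q-p}{k}. \]
The main theorem of Batyrev and Haddad
\cite[Theorems 1.6, 1.7 and Corollary 2.6]{BH08} says that $E_{h,m}$ is
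the categorical quotient of the hypersurface
\[ H_b = \{ Y_0^b = X_1X_4 - X_2X_3 \} \subset \C^5 \]
by a group $G \cong \C^* \times \mu_a$ of diagonal matrices, and that
\[ \Cox(E_{h,m}) \cong \C[H_b]. \]

The proof in \cite{BH08} starts from the hypersurface. Its quotient is
identified with $E_{h,m}$, in three cases, by means of Popov's
classification, the description of the unipotent invariants in
\cite[III.4]{Kr84}, and a normality theorem of Luna and Vust. The Cox
ring is then recognized by a general criterion, which requires the
factoriality of $H_b$ and the freeness of the action outside
codimension $2$. One can also reach this ring through more general
theories: Brion \cite{B07} and Gagliardi \cite{G14} describe Cox rings
of spherical varieties, and Vezier \cite{V20} describes those of normal
$SL(2)/\mu_n$-embeddings. These descriptions take the combinatorial data
of the embedding as input. The classification itself has further proofs
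by Luna and Vust \cite[Section 9]{LV83}, by Arzhantsev and Liendo
\cite{AL12}, who use polyhedral divisors, and by Fernandez Herrero and
Horruitiner \cite{FH20}, who use the Hilbert--Mumford criterion and
explicit Clebsch--Gordan coefficients.

Our aim is a direct proof which starts from $E$ and produces the
hypersurface. Beyond basic facts on divisors, it uses only highest
vectors of $SL(2)$-modules and the extension of valuations to finite
field extensions.
\medskip

In Section 1 we factor one binary form which vanishes on
$E \setminus \cU$. This shows that the generic stabilizer is cyclic,
that there is only one boundary divisor, and that the filtration of
$\C[SL(2)]$ by the order of vanishing along this divisor is spanned by
monomials in the matrix entries. Hence the Rees algebra of the
filtration has five generators, and its only relation is the
homogenization of $\det = 1$. This gives the quotient description. If
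$a$ and $k$ are not coprime, the embedding of $\mu_a$ given in
\cite[Theorem 1.7]{BH08} has to be changed (see Remark \ref{group}).
\medskip

In Section 2 we observe that the spaces of sections of divisors on $E$
are homogeneous components of the same Rees algebra. The Cox ring can
therefore be read off from its definition. This completes the proof of
the main theorem.
\medskip

In Section 3 we deduce the construction of flips
\cite[Theorem 3.4]{BH08}. Here we follow the argument of Batyrev and
Haddad, with the corrected group.
\medskip

Several of the ideas we use are known. The study of embeddings through
invariant valuations, and the description of such valuations for $SL(2)$
by their values on linear forms, are due to Luna and Vust \cite{LV83}.
Their Section 9 is the closest predecessor of Propositions \ref{val} and
\ref{boundary}. Forms with a root of multiplicity greater than half the
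degree are Hilbert's nullforms. Rees algebras of invariant filtrations
occur in Popov's contractions \cite{P87}, and such degenerations are
related to Cox rings in \cite{B07}. The substitution \eqref{subst} below
is taken from \cite{BH08}. Our contribution is to show that one
elementary statement, Proposition \ref{val}, replaces both the
classification and the criterion for Cox rings.

\section{Affine $SL(2)$-varieties and Rees algebras}

We denote by
\[ R := \C[X,Y,Z,W]/(XW - YZ - 1) \]
the coordinate ring of
$SL(2) = \left\{ \left(\begin{smallmatrix} X & Y \\ Z & W
\end{smallmatrix}\right) \right\}$.
Left translations preserve the planes $\langle X,Z \rangle$ and
$\langle Y,W \rangle$. Right translations commute with them and act on
$\langle X,Y \rangle$ by all linear substitutions of determinant $1$.
A {\em submodule} of $R$ is a subspace stable under left translations,
and a {\em form} is a nonzero homogeneous polynomial in $X,Y$.
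Valuations are $\Q$-valued and trivial on $\C^*$, with $v(0) = \infty$.
We use two standard facts.

\begin{itemize}
\item[(A)] Every submodule of $R$ is generated by the forms it contains.
Indeed, it is a sum of simple modules, and the forms are exactly the
highest vectors of $R$, because the invariants of the lower unitriangular
group are $\C[X,Y]$.

\item[(B)] A valuation of a field has at least one, and only finitely
many, extensions to a given finite extension of this field
\cite[Chapter VI]{ZS60}.
\end{itemize}

\begin{proposition}\label{val}
Let $v$ be a left invariant valuation of $\C(SL(2))$, and let $f$ be a
form with $v(f) > 0$. Then $f$ has a linear factor of multiplicity
greater than $\frac12 \deg f$, clearly unique up to a scalar. If this
factor is $X$, then:

{\rm (i)} after multiplying $v$ by a positive constant, one has
\[ v(X) = v(Z) = p, \qquad v(Y) = v(W) = -q \]
with coprime integers $0 < p \leq q$;

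{\rm (ii)} for every $r \in \Q$, the space
$R_{\geq r} := \{ g \in R : v(g) \geq r \}$ is spanned by the monomials
in $X,Y,Z,W$ which it contains.
\end{proposition}

\begin{proof}
The form $f$ is a product of linear forms, and one of them has positive
value. After a right translation we may assume that it is $X$. By
invariance, $v(Z) = v(X)$ and $v(W) = v(Y)$. Hence
\[ 0 = v(XW - YZ) \geq v(X) + v(Y), \]
so that $v(Y) \leq -v(X) < 0$. We can therefore rescale $v$ as in (i).
Since $v(Y) < v(X)$, we have $v(Y + cX) = -q$ for all $c \in \C$. Every
form can be written as
\[ g = c\, X^i (Y + c_1X) \cdots (Y + c_jX), \quad \mbox{and then} \quad
   v(g) = pi - qj. \]
For $g = f$ this number is positive, so $i > j$. Thus the factor we chose
has multiplicity greater than $\frac12 \deg f$. This proves the first
claim and (i).

For any form $g$, written as above, the monomials of $g$ are among the
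$X^{i+e}Y^{j-e}$ with $e \geq 0$, and these have value at least $v(g)$.
So the span of the monomials in $R_{\geq r}$ contains all forms in
$R_{\geq r}$. This span is a submodule, because left translations
preserve the degree in $X,Z$ and the degree in $Y,W$. By (A), it equals
the submodule $R_{\geq r}$.
\end{proof}

Let $C_m \subset SL(2)$ be the group of matrices
$\diag(\zeta,\zeta^{-1})$ with $\zeta^m = 1$. Its action by right
translations defines a grading
\[ R = \bigoplus_{j \in \Z/m} R^{(j)}, \qquad X,Z \in R^{(1)}, \quad
   Y,W \in R^{(-1)}. \]

Now let $E$ be a normal affine $SL(2)$-threefold with a dense orbit
$\cU \neq E$. A base point in $\cU$ identifies $\C[E]$ with a subalgebra
of $R$. Changing the base point amounts to a right translation.

\begin{proposition}\label{boundary}
The set $E \setminus \cU$ contains exactly one prime divisor $D$. For a
suitable base point, the stabilizer is $C_m$ for some $m$, and a positive
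multiple of $\ord_D$ extends to a left invariant valuation $v$ of
$\C(SL(2))$ satisfying {\rm (i)} and {\rm (ii)} of \ref{val}. Moreover,
\[ \C[E] = R_{\geq 0} \cap R^{(0)}. \]
\end{proposition}

\begin{proof}
The stabilizer $F$ of the base point is finite, so $\cU$ is affine with
coordinate ring $R^F$. Since $E$ is normal,
\begin{equation}\label{normal}
\C[E] = \{ g \in R^F : \ord_D(g) \geq 0
\mbox{ for all prime divisors } D \subset E \setminus \cU \}.
\end{equation}
There is at least one such $D$, for otherwise $\C[E] = \C[\cU]$ and
$E = \cU$. Each $D$ is stable under the connected group $SL(2)$, which
therefore permutes the finitely many extensions of $\ord_D$ to
$\C(SL(2))$. It fixes each of them, because it is generated by copies of
the divisible group $\C$. Choose one extension $v_D$ for each $D$.

By (A), the ideal of $E \setminus \cU$ in $\C[E]$ contains a form $f$.
Then $v_D(f) > 0$ for all $D$. By \ref{val}, $f$ has a linear factor
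$\ell$ of multiplicity greater than $\frac12 \deg f$. The group $F$ fixes
$f$, so it preserves the line $\C\ell \subset \langle X,Y \rangle$. Being
finite, it also preserves a complementary line. We change the base point
so that these lines become $\C X$ and $\C Y$. Then $F$ is diagonal, that
is, $F = C_m$. Furthermore, (i) and (ii) of \ref{val} apply to every
$v_D$, with a ratio $h_D = p/q$ which might depend on $D$.

Suppose that $h_D \leq h_{D'}$. A monomial of degree $i$ in $X,Z$ and of
degree $j$ in $Y,W$ has $v_D > 0$ if and only if $j < h_D\, i$, and then
it has $v_{D'} > 0$ as well. By (ii), every function in $\C[E]$ which
vanishes on $D$ vanishes on $D'$. Hence $D = D'$. The formula for
$\C[E]$ is now \eqref{normal}.
\end{proof}

\begin{remark}\label{height}
Put $h := p/q$. By \ref{val} and \ref{boundary}, the pair $(h,m)$
determines $E$, and $\C[E] \cap \C[X,Y]$ has the basis
\[ \{ X^iY^j : 0 \leq j \leq hi, \ m \mid (i-j) \}. \]
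So $h$ and $m$ are the usual height and degree
(cf.\ \cite[III.4]{Kr84}). From now on we write $E = E_{h,m}$ and use the
numbers $k,a,b$ from the introduction.
\end{remark}

Let $H_{q-p} \subset \C^5$ be the hypersurface
$X_0^{q-p} = X_1X_4 - X_2X_3$. On $H_{q-p}$ and on $H_b$, the group
$SL(2)$ fixes the first coordinate and multiplies the matrix
$\left(\begin{smallmatrix} X_1 & X_3 \\ X_2 & X_4
\end{smallmatrix}\right)$ from the left. Consider the groups
\begin{align*}
G_0 &:= \{ \diag(t,t^{-p},t^{-p},t^q,t^q) : t \in \C^* \}, \\
G_m &:= \{ \diag(1,\zeta^{-1},\zeta^{-1},\zeta,\zeta) : \zeta^m = 1 \},\\
G &:= \{ \diag(s,u,u,s^bu^{-1},s^bu^{-1}) : s^{ap}u^m = 1 \}.
\end{align*}
Raising the first entry to the power $k$ defines a homomorphism
$G_0 \times G_m \to G$, given by $s = t^k$ and $u = t^{-p}\zeta^{-1}$.
It is surjective: take for $t$ any $k$-th root of $s$, and put
$\zeta = t^{-p}u^{-1}$. Since $(ap,m) = a\,(p,k)$ and $\gcd(p,k) = 1$,
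the character group $\Z^2/\Z(ap,m)$ of $G$ is isomorphic to
$\Z \oplus \Z/a$. Thus $G \cong \C^* \times \mu_a$.

\begin{theorem}\label{quotient}
There are $SL(2)$-equivariant isomorphisms
\[ E_{h,m} \cong H_{q-p} \git (G_0 \times G_m) \cong H_b \git G. \]
\end{theorem}

\begin{proof}
Let $X_0$ be a new variable, fixed by $SL(2)$. Let
$A \subset R[X_0^{\pm 1}]$ be the subalgebra generated by $X_0$ and
\begin{equation}\label{subst}
X_1 := XX_0^{-p}, \quad X_2 := ZX_0^{-p}, \quad
X_3 := YX_0^{q}, \quad X_4 := WX_0^{q}.
\end{equation}
These elements satisfy the irreducible equation of $H_{q-p}$, and they
generate a field of transcendence degree $4$. Hence $A = \C[H_{q-p}]$,
compatibly with the action of $SL(2)$.

The monomials in $X_0,\ldots,X_4$ are exactly the elements $MX_0^n$,
where $M$ is a monomial in $X,Y,Z,W$ and $n + v(M) \geq 0$. The number
$n + v(M)$ is the exponent of the generator $X_0$. By \ref{val}(ii), $A$
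is therefore the Rees algebra $\bigoplus_n R_{\geq -n}X_0^n$. Since
monomials are homogeneous for the $\Z/m$-grading, we get
\begin{equation}\label{rees}
A = \bigoplus_{(n,j) \in \Z \oplus \Z/m} A_{n,j}, \qquad
A_{n,j} = \bigl( R_{\geq -n} \cap R^{(j)} \bigr) X_0^n.
\end{equation}
Here $A_{n,j}$ is the space of functions of weight $t^n\zeta^{-j}$ for
$G_0 \times G_m$. The ring of invariants is $A_{0,0}$, which equals
$\C[E_{h,m}]$ by \ref{boundary}.

Put $Y_0 := X_0^k$. For the same reason as above, the subalgebra of $A$
generated by $Y_0,X_1,\ldots,X_4$ is $\C[H_b]$. Since $k$ divides $q-p$
and $m$, we have
\begin{equation}\label{congr}
v(M) \equiv pj \pmod k \quad \mbox{for every monomial } M \in R^{(j)}.
\end{equation}
So in each monomial of $A_{n,j}$ the exponent of the generator $X_0$ is
congruent to $n + pj$ modulo $k$. It follows that
\begin{equation}\label{veronese}
\C[H_b] = \bigoplus_{(n,j) \in \Lambda} A_{n,j}, \qquad
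\Lambda := \{ (n,j) \in \Z \oplus \Z/m : k \mid (n + pj) \}.
\end{equation}
The group $G_0 \times G_m$ acts on this subalgebra through its quotient
$G$, and the ring of invariants is again $A_{0,0}$.
\end{proof}

\begin{remark}\label{group}
The first isomorphism is \cite[Theorem 1.6]{BH08}. In
\cite[Theorem 1.7]{BH08}, the second one is stated for the subgroup of
$G$ generated by the image $G_0'$ of $G_0$ and by $G_a$ (defined like
$G_m$). The elements of $G_0'$ with $t^k = 1$ form the group $G_k$.
Hence $G_0'G_a = G_0'G_{m'}$, where $m' = {\rm lcm}(a,k)$. If
$\gcd(a,k) = 1$, this is our group $G$, and the two statements coincide.
Otherwise $m' < m$, and since $\gcd(q-p,m') = k$, the quotient
$H_b \git G_0'G_a$ is $E_{h,m'}$ rather than $E_{h,m}$.

For example, let $h = 1/3$ and $m = 4$, so that $a = k = 2$. The
generator $\diag(1,-1,-1,-1,-1)$ of $G_a$ is the element $t = -1$ of
$G_0'$, and one obtains $E_{1/3,2}$. The hypersurface and the abstract
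group $\C^* \times \mu_a$ given in \cite{BH08} are correct in all cases.
\end{remark}

\section{The Cox ring of $E_{h,m}$}

We use the same definition of the Cox ring as \cite{BH08}. Up to
isomorphism, it is independent of the choices involved
\cite[Section 1.4]{ADHL15}.

\begin{definition}\label{coxdef}
Let $E$ be a normal variety whose invertible regular functions are
constant. For a Weil divisor $\Delta$, let $\cL(\Delta) \subset \C(E)$
be the space of global sections of ${\mathcal O}_E(\Delta)$. Let $\Gamma$
be a finitely generated group of Weil divisors which maps onto $\Cl(E)$,
and let the principal divisors $(f_1),\ldots,(f_l)$ be a basis of the
kernel. The {\em Cox ring} $\Cox(E)$ is the $\Cl(E)$-graded quotient of
the ring $\bigoplus_{\Delta \in \Gamma} \cL(\Delta)$ in which every
$g \in \cL(\Delta)$ is identified with
$g/f_i \in \cL(\Delta + (f_i))$ for $i = 1,\ldots,l$.
\end{definition}

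Let $E = E_{h,m}$, and let $S \subset E$ be the closure of the image of
the Borel subgroup $B = \{ Z = 0 \} \subset SL(2)$. We first find the
data required in \ref{coxdef}. The resulting description of the class
group is due to Panyushev \cite{Pa92}.

\begin{proposition}\label{class}
One has $v = k \ord_D$ on $\C(E)$. The group $\Z D \oplus \Z S$ maps onto
$\Cl(E)$, and the kernel is generated by
\[ (Z^m) = apD + mS. \]
All invertible regular functions on $E$ are constant.
\end{proposition}

\begin{proof}
By \ref{val}(ii), the value of a nonzero element of $R^{(0)}$ is the
value of some monomial in $R^{(0)}$. By \eqref{congr}, it is divisible by
$k$. On the other hand, $v(XY) = p-q$ and $v(Z^m) = pm$ have greatest
common divisor $k$. Hence $v(\C(E)^*) = k\Z$, that is, $v = k\ord_D$. In
particular, $\ord_D(Z^m) = ap$. The covering $SL(2) \to \cU$ is \'etale,
and the pullback of $S \cap \cU$ is the divisor $B = (Z)$. This gives the
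formula for $(Z^m)$.

The only prime divisors of $E$ which do not meet the affine open set
$\cU \setminus S$ are $D$ and $S$. The coordinate ring of this set is
\[ \C[X,W,Z^{\pm 1}]^{C_m} = \C[X/Z,\, ZW,\, Z^{\pm m}]. \]
It is factorial, so $D$ and $S$ generate $\Cl(E)$. Its units are the
functions $cZ^{mn}$ with $c \in \C^*$ and $n \in \Z$. So $(Z^m)$
generates the relations between $D$ and $S$, and only the constants are
invertible on $E$.
\end{proof}

\begin{theorem}\label{cox}
There is an isomorphism
\[ \Cox(E_{h,m}) \cong
   \C[Y_0,X_1,X_2,X_3,X_4]/(Y_0^b - X_1X_4 + X_2X_3) \]
which takes the component of degree $i[D] + j[S]$ to the space of
functions of weight $s^iu^j$ for $G$.
\end{theorem}

\begin{proof}
A function $g \in \C(SL(2))$ is a section of ${\mathcal O}_E(iD + jS)$
over $\cU$ if and only if $gZ^j \in R^{(j)}$. By \ref{class}, the
remaining condition along $D$ is $v(g) \geq -ki$, or equivalently
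$v(gZ^j) \geq -(ki - pj)$. Comparing with \eqref{rees}, we see that
\[ \cL(iD + jS) \to A_{ki-pj,\,j}, \qquad
   g \mapsto g\,Y_0^iX_2^j = (gZ^j)\,X_0^{ki-pj} \]
is bijective. These maps respect multiplication. They also respect the
identifications in \ref{coxdef}, because $Z^{-m}Y_0^{ap}X_2^m = 1$. So
they define a ring homomorphism $\Cox(E) \to A$ which maps the component
of degree $i[D] + j[S]$ bijectively onto $A_{ki-pj,\,j}$.

Finally, the homomorphism $(i,j) \mapsto (ki - pj,\ j \bmod m)$ has image
$\Lambda$ and kernel $\Z(ap,m)$. By \ref{class}, it identifies $\Cl(E)$
with $\Lambda$. The theorem now follows from \eqref{veronese}.
\end{proof}

\section{Equivariant flips}

In this section $h < 1$, so that $b \geq 1$. Then $H_b$ is singular at
most at the origin, and in particular it is normal. It contains the planes
\[ P^+ := \{ Y_0 = X_3 = X_4 = 0 \}, \qquad
   P^- := \{ Y_0 = X_1 = X_2 = 0 \}. \]
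On $H_b$, the equation $Y_0 = 0$ follows in each case from the other two.
Put $U^{\pm} := H_b \setminus P^{\mp}$ and $V := U^+ \cap U^-$. Let
$O \in E = H_b \git G$ be the image of the origin. We note that
\begin{equation}\label{weights}
X_1^m, X_2^m \mbox{ have weight } s^{-ap}, \qquad
X_3^m, X_4^m \mbox{ have weight } s^{aq}.
\end{equation}
The formula for the canonical class in the next statement is also due to
Panyushev \cite{Pa92}.

\begin{proposition}\label{canonical}
The preimage of $E \setminus \{O\}$ in $H_b$ is $V$. The variety
$E \setminus \{O\}$ is smooth, and $K_E = -(1+b)[D]$.
\end{proposition}

\begin{proof}
The group $G$ acts on each plane $P^{\pm}$ through the full group of
scalars, so both planes are mapped to $O$. By \eqref{weights}, the
functions $X_i^{mq}X_j^{mp}$ with $i \in \{1,2\}$ and $j \in \{3,4\}$ are
invariant. They vanish at the origin and have no common zero in $V$.
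This proves the first claim.

An element of $G$ which fixes a point of $V$ satisfies $u = 1$ and
$s^b = s^{ap} = 1$. Since $\gcd(b,ap) = 1$, it is trivial. By Luna's
slice theorem \cite{L73}, a good quotient by a free action of a reductive
group is a principal bundle in the \'etale topology. This applies to
$V \to E \setminus \{O\}$, so $E \setminus \{O\}$ is smooth.

The canonical bundle of $V$ is trivialized by the residue form
\[ \Omega = X_2^{-1}\, dY_0 \wedge dX_1 \wedge dX_2 \wedge dX_4, \]
which has weight $s^{1+b}$. Since $G$ is commutative, the tangent bundle
along the fibers is trivialized by an invariant vector field. Hence the
regular $3$-forms on $E \setminus \{O\}$ correspond to the invariant
$4$-forms on $V$. These are the $g\Omega$ with $g \in \C[V] = \C[H_b]$ of
weight $s^{-1-b}$. By \ref{cox}, they constitute a $\C[E]$-module
isomorphic to $\cL(-(1+b)D)$.
\end{proof}

Let $L^{\pm}$ be the trivial line bundle on $H_b$, linearized by the
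character $\chi^{\pm} := s^{\mp(1+b)}$. The invariant sections of its
$n$-th power are the functions of weight $(\chi^{\pm})^n$.

\begin{theorem}\label{flip}
One has $H_b^{ss}(L^{\pm}) = U^{\pm}$, and the quotients
$E^{\pm} := U^{\pm} \git G$ form an $SL(2)$-equivariant flip
\[
\xymatrix{ E^- \ar@{-->}[rr] \ar[dr]_{\varphi^-} & &
E^+ \ar[dl]^{\varphi^+} \\ & E_{h,m} & }
\]
That is, $E^{\pm}$ is normal and $\Q$-factorial, $\varphi^{\pm}$ is a
projective birational morphism whose exceptional locus is a rational
curve over the isolated singular point $O$, and $\pm K_{E^{\pm}}$ is
$\varphi^{\pm}$-ample.
\end{theorem}

\begin{proof}
Let $n > 0$. A monomial of weight $(\chi^+)^n$ has negative degree with
respect to $G_0$. So it involves $X_1$ or $X_2$, and it vanishes on
$P^-$. Likewise, a monomial of weight $(\chi^-)^n$ involves $Y_0$, $X_3$
or $X_4$, and it vanishes on $P^+$. Conversely, by \eqref{weights}, the
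function $X_i^{m(1+b)}$ has weight $(\chi^+)^{ap}$ for $i = 1,2$ and
weight $(\chi^-)^{aq}$ for $i = 3,4$. Thus $H_b^{ss}(L^{\pm}) = U^{\pm}$,
and by \ref{cox}
\[ E^{\pm} = \Proj \bigoplus_{n \geq 0} \cL\bigl(\mp n(1+b)D\bigr). \]
This variety is normal and projective over $E$. The morphism
$\varphi^{\pm}$ is equivariant, since $SL(2)$ commutes with $G$. By
\ref{canonical}, it is an isomorphism over $E \setminus \{O\} = V/G$, and
its fiber over $O$ is the curve
$C^{\pm} = (P^{\pm} \setminus \{0\})/G \cong \P^1$.

For sufficiently divisible $N > 0$, the $N$-th power of $L^{\pm}$
descends to the relatively ample line bundle ${\mathcal O}(N)$ on
$E^{\pm}$. By the proof of \ref{canonical}, it agrees with
${\mathcal O}(\pm NK_{E^{\pm}})$ outside $C^{\pm}$. As $C^{\pm}$ has
codimension $2$, they agree everywhere. So $\pm K_{E^{\pm}}$ is
$\Q$-Cartier and relatively ample. The space
$\Cl(E^{\pm}) \otimes \Q = \Cl(E) \otimes \Q$ is spanned by the canonical
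class, by \ref{class} and \ref{canonical}. Hence $E^{\pm}$ is
$\Q$-factorial. If $O$ were a smooth point, then
$K_{E^+} = (\varphi^+)^*K_E$ would have degree $0$ on $C^+$, contrary to
ampleness.
\end{proof}

\end{document}
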